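\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ord}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{As}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title[Predissociation widths of diatomic molecules]{Predissociation widths of diatomic molecules\\ with Coulomb interactions}
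\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the resonances near the real axis of the full non-relativistic Hamiltonian of a diatomic molecule, with Coulomb forces and any number of electrons, in the Born--Oppenheimer limit $h\to0^+$. For fixed total angular momentum nothing is assumed on the electronic curves: the results hold near every energy below the ionization threshold, outside a closed countable set. The resonances are in bijection with the Bohr--Sommerfeld levels of the wells. We compute the leading term of their widths, for crossings of any order and any number of dissociation channels, in terms of the radial and Coriolis couplings. Under the non-crossing rule, a transversal crossing gives a term of order $h^4$ with Kronig's factor $J(J+1)-\Lambda\Lambda'$. If no chain of crossings leads from the wells to infinity, the widths are exponentially small. Finally, we exhibit Coulomb three-body systems with resonances of width exactly of order $h^2$.
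\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the lifetime of a predissociating diatomic molecule. After removal of the centre of mass, two nuclei with charges $Z_1,Z_2>0$ and $N\ge1$ electrons are described by
\begin{equation}\label{H}
H=T+V,\qquad T=-h^2\Delta_x-\Delta_y-h^2|\gamma_1\gamma_2|\Big(\sum_{i}\nabla_{y_i}\Big)^2,
\end{equation}
\[
V(x,y)=\frac{Z_1Z_2}{|x|}-\sum_{i=1}^N\sum_{l=1,2}\frac{Z_l}{|y_i-\gamma_lx|}+\sum_{i<i'}\frac1{|y_i-y_{i'}|}.
\]
Here $x\in\R^3$ is the internuclear vector and $y\in\R^{3N}$ collects the positions of the electrons. The nuclei sit at $\gamma_1x$ and $\gamma_2x$, with $\gamma_1\in(0,1)$ fixed and $\gamma_2=\gamma_1-1$. The small parameter $h^2$ is the ratio of the electron mass to the reduced nuclear mass. The eigenvalues of $Q(x)=-\Delta_y+V(x,\cdot)$ are the potential curves in which the nuclei move. A vibrational level in a well of one curve may lie in the continuum of another. It is then expected to become a resonance $z$, whose width $|\im z|$ gives the rate of dissociation.

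Rigorous asymptotics of such widths have been obtained for a model: a $2\times2$ matrix with Schr\"odinger operators on the diagonal and a coupling $hU$ off the diagonal. Exponentially small widths are studied in \cite{Kl,Ma2,Na,GM}. Fujii\'e, Martinez and Watanabe \cite{FMW1,FMW2,FMW3} found the polynomial widths produced by a transversal crossing of the two potentials. Assal, Fujii\'e and Higuchi \cite{AFH}, whose work is our starting point, obtained the order $h^{(m+3)/(m+1)}$ and the leading coefficient when the classical trajectories have contact of order $m$; see \cite{AFH2} for a crossing at a turning point.

Much less is known for the operator \eqref{H}, which motivates these papers. Its bound states are analysed in \cite{Ha,KMSW}. Martinez \cite{Ma1} proved exponential upper bounds on widths for smooth interactions. For Coulomb interactions, Martinez and Messirdi \cite{MM} and Martinez and Sordoni \cite{MS} reduced the resonance problem to a matrix of pseudodifferential operators when a group of curves is separated from the rest of the spectrum. This locates resonances, and bounds their widths from above, in particular configurations; see also \cite{BMB} and the survey \cite{Je}. To our knowledge, no asymptotic formula or lower bound for a predissociation width of \eqref{H} has been proved.

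We treat \eqref{H} itself, with no gap assumption. Theorem~\ref{T1} finds all resonances within $\ord(h)$ of the real axis. Theorem~\ref{T2} gives the leading term of the widths. Theorem~\ref{T3} shows that the widths are exponentially small unless a generalized classical trajectory, in the sense of \cite{AFH}, escapes from a well. Theorem~\ref{T4} provides Coulomb systems for which the leading term is proved not to vanish. The exponent of \cite{AFH} appears when curves of the same symmetry cross, or when the molecule rotates fast. At fixed angular momentum, however, one expects only curves of different symmetry to cross. They are coupled by the Coriolis force, and the widths are then smaller than in the model by a factor $h^2$. The resulting formula has long been used in spectroscopy on formal grounds \cite{Kr,LL,Ch}.

There are three difficulties. The first is that the Coulomb singularities move with the nuclei. We take as slow variable the hyperradius $r$ of the whole system, as in the adiabatic hyperspherical method of atomic physics \cite{Mac}. By homogeneity, $H$ is then exactly $-h^2\partial_r^2+r^{-2}K+r^{-1}W$, with operators $K$ and $W$ independent of $r$. The second is the many-body structure at infinity. We control it by a Mourre estimate (cf.\ \cite{FH}) which is uniform in $h$. The third is that the widths can be much smaller than the error of the Born--Oppenheimer approximation. We construct outgoing approximate solutions whose error is small compared with their outgoing part, and read the widths off the flux, as in \cite{FMW3,AFH}. The exponential bound uses the microlocal weights of \cite{Ma2,Na}, which are easy to apply because $Hr^2$ is a polynomial in $r$ and $h\partial_r$.

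Section~\ref{S2} contains the statements. In Section~\ref{S3} we pass to the hyperradius and prove an elliptic estimate. Approximate solutions are constructed in Section~\ref{S4}. Theorems~\ref{T1}--\ref{T3} are proved in Section~\ref{S5}, and Theorem~\ref{T4} in Section~\ref{S6}.

\section{Assumptions and main results}\label{S2}

\subsection{Precise assumptions}
Let $\cH_{\rm el}\subset L^2(\R^{3N})$ be the range of an orthogonal projection which is a real linear combination of permutations of the electrons. This covers the Pauli principle for any total spin. For identical nuclei we may also require evenness or oddness in $y$. We always consider $Q(x)$ on $\cH_{\rm el}$. Inner products are linear in the first argument.

Put $\rho(x,y)=\max_i\min_l|y_i-\gamma_lx|$. The \emph{ionization threshold} is
\[
\Sigma=\lim_{d\to\infty}\inf\big\{\la Q(x)\phi,\phi\ra:\ x\ne0,\ \phi\in\cH_{\rm el}\cap H^1,\ \|\phi\|=1,\ \supp\phi\subset\{\rho\ge d\}\big\}.
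\]
By Persson's theorem the spectrum of $Q(x)$ below $\Sigma$ is discrete. If $N=1$, then $\Sigma=0$.

Let $e=(0,0,1)$, let $L=(L_1,L_2,L_3)$ be the angular momentum of the electrons, and put $L_\pm=L_1\pm iL_2$. Let $\sigma_i$ be the reflection of the $i$-th coordinate of all electrons. We restrict $H$ to states with total angular momentum $J$, a given projection of it, and parity $(-1)^J\varsigma$, where $\varsigma=\pm1$ is fixed. In the frame of the molecular axis \cite[\S\S82, 88]{LL}, these states are functions of $|x|$ with values in
\[
\cH^J=\{\phi\in\cH_{\rm el}:\ |L_3|\le J,\ \sigma_1\phi=\varsigma\phi\}.
\]
The angular part of $-\Delta_x$ becomes $|x|^{-2}\mathcal N$, where $\mathcal N=J(J+1)+L^2-2L_3^2-\mathcal C$. The Coriolis operator $\mathcal C$ is given by
\[
\mathcal C\phi=\sum_\pm\sqrt{J(J+1)-\Lambda(\Lambda\pm1)}\,L_\pm\phi\qquad\text{if }L_3\phi=\Lambda\phi .
\]
We allow both slow and fast rotation.

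\begin{As}\label{A1}
Either $J$ is fixed, and we put $\ell=0$, $\cH=\cH^J$; or $h^2J(J+1)=\ell^2+\ord(h^2)$ with a fixed $\ell>0$, and we put $\cH=\cH^\infty$.
\end{As}

The scaling $y=r\eta$ transforms $Q(re)+\ell^2r^{-2}$ into the holomorphic family
\[
Q_0(r)=r^{-2}(-\Delta_\eta+\ell^2)+r^{-1}V(e,\eta)\quad\text{on }\cH .
\]
Its eigenvalues below $\Sigma$ form real-analytic \emph{curves} $V_j(r)$, repeated according to multiplicity, with analytic orthonormal eigenfunctions $\psi_j(r)$ \cite[Ch.~VII]{Ka}. Curves that coincide identically are called \emph{twins}. The conjugation $\Theta\phi=\sigma_2\bar\phi$ commutes with $Q_0$, $L_1$, $L_3$ and $\mathcal C$. Using Kato's parallel transport, we choose the $\psi_j$ so that
\begin{equation}\label{gauge}
|L_3|\psi_j=\Lambda_j\psi_j,\qquad\Theta\psi_j=\psi_j,\qquad\la\psi_j',\psi_k\ra=0\ \text{ if }V_k\equiv V_j .
\end{equation}

\begin{definition}
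An energy $E<\Sigma$ is a \emph{threshold} if $\liminf_{|x|\to\infty}\dist(E,\spec Q(x))=0$. It is \emph{regular} if it is not a threshold, is not a critical value of a curve, and no two curves other than twins meet at height $E$.
\end{definition}

\begin{lemma}\label{count}
The non-regular energies form a closed countable subset of $(-\infty,\Sigma)$.
\end{lemma}

This is proved in Section~\ref{S32}.

\begin{As}\label{A2}
The energy $E_0$ is regular. If $\ell>0$, there are no twins with $|\Lambda_j-\Lambda_k|=1$.
\end{As}

A \emph{channel} is a curve $V_j$ together with a connected component $A_j$ of $\{V_j\le E_0\}$. From now on $j,k$ denote channels; there are finitely many. A channel is a \emph{well} if $A_j$ is compact, and it is \emph{open} if $A_j$ is a half-line. Its classical trajectory is
\[
\Gamma_j=\{(r,\xi)\in A_j\times\R:\ \xi^2+V_j(r)=E_0\},\qquad\text{and we put }\Gamma=\textstyle\bigcup_j\Gamma_j .
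\]
The set of \emph{crossings} of $j$ and $k$ is $\mathcal V_{jk}=\{c\in A_j\cap A_k:V_j(c)=V_k(c)\}$ if $V_j\not\equiv V_k$, and is empty otherwise. The \emph{order} $m_c$ of $c\in\mathcal V_{jk}$ is the order of vanishing of $V_k-V_j$ at $c$. It is finite by analyticity.

The resonances near $E_0$ are the eigenvalues of $H^\theta=e^{-2i\theta}T+e^{-i\theta}V$ for a small fixed $\theta>0$ \cite{BC}, counted with algebraic multiplicity. Their set $\Res(H)$ lies in $\{\im z\le0\}$ and includes the eigenvalues of $H$.

\subsection{Main results}
For $E$ near $E_0$, let $\xi_j=\sqrt{E-V_j}$, and let $\phi_j(r)$ be the integral of $\xi_j$ from the left turning point of the channel to $r$. For a well, let $\cA_j(E)$ be twice the integral of $\xi_j$ between the two turning points. A \emph{level} is a pair $(j,E)$, where $j$ is a well and $\cos(\cA_j(E)/2h)=0$.

Fix $M\ge1$. We call
\[
\cR=[E_-,E_+]+i[-Mh,Mh],\qquad|E_\pm-E_0|\le Mh,
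\]
an \emph{admissible box} if $E_-$ and $E_+$ are at distance at least $h/M$ from all levels. Let $\mathfrak B_h$ be the set of levels in $\cR$. In Theorems~\ref{T1}--\ref{T3}, Assumptions~\ref{A1} and~\ref{A2} hold, $h$ is small, and the estimates are uniform over admissible boxes. The constant $\kappa>0$ is given by \eqref{kappa}.

\begin{theorem}\label{T1}
There is a bijection $z_h:\mathfrak B_h\to\Res(H)\cap\cR$ with $z_h(j,E)=E+\ord(h^{1+\kappa})$.
\end{theorem}

Let $c\in\mathcal V_{jk}$ have order $m$, and put $v_c=(V_k-V_j)^{(m)}(c)$. With all functions evaluated at $c$, set $S_c=\phi_j-\phi_k$ and
\begin{align}
U_c&=-2hc^{-2}\sqrt{J(J+1)-\Lambda_j\Lambda_k}\,\la L_1\psi_j,\psi_k\ra-2i\xi_j\la\psi_j',\psi_k\ra,\label{Uc}\\
\omega_c&=\mu_c\,\mathbf\Gamma\Big(\frac{m+2}{m+1}\Big)\Big(\frac{2(m+1)!}{|v_c|}\Big)^{\frac1{m+1}}\xi_j^{-\frac m{m+1}}\,U_c .\notag
\end{align}
Here $\mathbf\Gamma$ is the gamma function, $\mu_c=\exp\frac{i\pi\operatorname{sgn}v_c}{2(m+1)}$ for odd $m$, and $\mu_c=\cos\frac{\pi}{2(m+1)}$ for even $m$. The first term of $U_c$ is the Coriolis coupling, which vanishes unless $|\Lambda_j-\Lambda_k|=1$. The second is the radial coupling, which vanishes unless $\Lambda_j=\Lambda_k$. For a well $j$ put
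\[
\mathcal D_j(E;h)=\frac{2h}{\cA_j'(E)}\sum_{k\ \rm open}\Big(\sum_{c\in\mathcal V_{jk}}h^{\frac1{m_c+1}}\re\big(\omega_ce^{iS_c/h}\big)\Big)^2 .
\]

We say that a well $j$ obeys the \emph{non-crossing rule} if it has no twin and crosses only channels with $\Lambda_k\ne\Lambda_j$. Put $\eps_j=h$ if $j$ is such a well and $\ell=0$, and $\eps_j=1$ in all other cases. Let $m_j$ be the largest order of a crossing on the well $j$, with $m_j=1$ if there is none. Finally let
\[
\tau=\max\big\{\eps_jh^{1/(m_j+1)}:\ (j,E)\in\mathfrak B_h\big\}.
\]

\begin{theorem}\label{T2}
One has
\[
\sum_{z\in\Res(H)\cap\cR}\im z=-\sum_{(j,E)\in\mathfrak B_h}\mathcal D_j(E;h)+\ord(h^{1+\kappa}\tau^2).
\]
In particular, every resonance in $\cR$ has width $\ord(h\tau^2)$. If $\cR$ contains a single level $(j,E)$, then
\[
\im z_h(j,E)=-\mathcal D_j(E;h)+\ord\big(\eps_j^2\,h^{\frac{m_j+3}{m_j+1}+\kappa}\big).
\]
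\end{theorem}

When there is only one well, the last formula applies to every level.

\begin{theorem}\label{T3}
Suppose that, for each $(j,E)\in\mathfrak B_h$, the connected component of $\Gamma$ containing $\Gamma_j$ is bounded. Then every resonance in $\cR$ satisfies $|\im z|\le e^{-1/(Ch)}$, with a constant $C>0$.
\end{theorem}

If the component is unbounded but the leading term vanishes, for instance because the only crossings have $|\Lambda_j-\Lambda_k|\ge2$, our results give only an upper bound for the width.

\subsection{Examples}
First let $J$ be fixed, and suppose that there is a single well $j$ with a single crossing $c$. Suppose that $c$ is transversal, and that the other channel $k$ is open with $|\Lambda_j-\Lambda_k|=1$. Then
\[
\im z_h(j,E)=-h^4\,\frac{8\pi\big(J(J+1)-\Lambda_j\Lambda_k\big)\la L_1\psi_j,\psi_k\ra^2}{\cA_j'(E)\,c^4\,|v_c|\sqrt{E-V_j(c)}}\,
\cos^2\Big(\frac{S_c}h+\frac\pi4\operatorname{sgn}v_c\Big)+\ord(h^{4+\kappa}).
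\]
This is the law of rotational predissociation \cite{Kr}, including the oscillation of the width from level to level \cite{Ch}.

Next consider the even states of ${\rm H}_2^+$ ($N=Z_1=Z_2=1$), with $J$ fixed and $\varsigma=1$. Let $E_0\in(-\frac14,-\frac1{16})$ be regular. The behaviour of the curves at infinity \cite{MoSi} shows that the only open channel lies on the ground state curve. It also shows that wells exist when $E_0$ is close to $-\frac1{16}$. The ground state is always simple, so the open channel has no crossing. Hence every level gives a resonance exponentially close to the real axis.

In our last example, both the geometry and the non-vanishing of the coupling can be proved.

\begin{theorem}\label{T4}
Let $N=1$, $J=0$, $\varsigma=1$, $Z_1=1$ and $Z_2=2+\nu$, with $\nu>0$ small enough. There are $C>0$ and a sequence $h\to0^+$ along which $H$ has a resonance $z$ with
\[
-Ch^2\le\im z\le-h^2/C .
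\]
\end{theorem}

\section{Reduction to the hyperradius}\label{S3}

By Hardy's inequality the attractive part of $V$ is infinitesimally form bounded by $-\Delta_y$, uniformly in $x$. Hence $H\ge Q(x)\ge Z_1Z_2|x|^{-1}-C$. For a large constant $C_0$, the norm $\|u\|_1^2=\la(H+C_0)u,u\ra$ is equivalent to $\la(T+|V|+1)u,u\ra$, uniformly in $h$.

\subsection{Definition and asymptotics of the fibre operator}
Write $T=-h^2\Delta_x-\nabla_y\cdot G\nabla_y$, where $G=1+\ord(h^2)$ is a constant matrix, and put
\[
r=(|x|^2+h^2y\cdot G^{-1}y)^{1/2},\qquad\eta=y/|x|,\qquad w=r/|x|=(1+h^2\eta\cdot G^{-1}\eta)^{1/2}.
\]
In the variables $(x,hG^{-1/2}y)\in\R^n$, $n=3N+3$, we have $T=-h^2\Delta$ and $r$ is the radius. Moreover, $(x/|x|,\eta)$ are coordinates on the unit sphere. We pass to the molecular frame and multiply functions by $r^{(n-1)/2}w^{-n/2}$. Then $H$ is unitarily transformed into
\begin{equation}\label{radial}
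H=-h^2\partial_r^2+Q_h(r)\quad\text{on }L^2(\R_+;\cH^J),\qquad Q_h(r)=r^{-2}K+r^{-1}W .
\end{equation}
Here $W=wV(e,\eta)$, and $K\ge0$ is $h^2$ times a shifted Laplacian on the sphere:
\begin{equation}\label{K}
K=w^{2-\frac n2}\big(-\nabla_\eta\cdot G\nabla_\eta+h^2\mathcal N-h^2(\eta\cdot\nabla_\eta)^2+h^2\eta\cdot\nabla_\eta\big)w^{\frac n2}+\tfrac14h^2(n-1)(n-3).
\end{equation}

For $s=0,2$, let $\cS^s$ be the Fr\'echet space of functions with $\la\eta\ra^p\phi\in H^s$ for all $p$. Since $K$ is closed, $\cS^2$ lies in its domain. By the Combes--Thomas argument \cite{CT}, the resolvent of $Q_0(r)$ maps $\cS^0$ to $\cS^2$, holomorphically in $r$ and in the spectral parameter. Hence the $\psi_j$ are holomorphic with values in $\cS^2$. Formula \eqref{K} gives
\begin{equation}\label{expand}
Q_h(r)=Q_0(r)-h^2r^{-2}\mathcal C+h^2Q^{(2)}(r;h)+\ord(h^3):\ \cS^2\to\cS^0,
\end{equation}
locally uniformly for complex $r\ne0$. Here $\mathcal C=\ord(J+1)$, while $Q^{(2)}=\ord(1)$ is holomorphic in $r$ and commutes with $L_3$ and $\Theta$.

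\begin{lemma}\label{fibre}
The following hold uniformly for $r$ in a compact subset of $(0,\infty)$.
\begin{enumerate}
\item[(i)] $Q_h(r)\ge-C$, and the forms $K$ and $\pm W$ are bounded by $C(Q_h(r)+C)$.
\item[(ii)] Let $B(r)\ge0$ be a norm continuous family of finite rank operators commuting with $|L_3|$. If $Q_0(r)+B(r)\ge E_1$, where $E_1<\Sigma$, then $Q_h(r)+B(r)\ge E_1-o(1)$ as $h\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\|\phi\|=1$, and let $g$ be a normalized function supported in $[r,r+h^{1/2}]$ with $\|hg'\|^2=\ord(h)$. Since $K\ge0$, we have $r'Q_h(r')\le rQ_h(r)$ for $r'\ge r$. Therefore
\begin{equation}\label{transfer}
\la H(g\phi),g\phi\ra\ge E\quad\text{implies}\quad\la Q_h(r)\phi,\phi\ra\ge E-\ord(h^{1/2}).
\end{equation}
In particular $Q_h(r)\ge-C$. The identity $Q_h(r)=2Q_h(2r)+K/(2r^2)$ gives the rest of (i).

If $|\eta|\ge d$, then $\rho\ge\min(d,1/h)/C-C$. So, for large $d$ and small $h$, the definition of $\Sigma$ and \eqref{transfer} give $Q_h(r)\ge E_1$ on functions supported in $\{|\eta|\ge d\}$. On functions supported in $\{|\eta|\le2d\}$, formula \eqref{K} gives $\pm(Q_h-Q_0)\le C_dh(Q_0+C)$. We combine these bounds by the IMS formula, with a partition of unity depending on $|\eta|/d$. The localization error is $\ord(d^{-2})$, and the cutoffs change $B(r)$ by $o(1)$ as $d\to\infty$. Letting $h\to0$ and then $d\to\infty$ proves (ii).
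\end{proof}

\subsection{An estimate near infinity}\label{S32}

\begin{lemma}\label{ext}
There is $R_0$ with the following properties.
\begin{enumerate}
\item[(i)] Every open channel satisfies $2(E_0-V_j(r))-rV_j'(r)>0$ for $r\ge R_0$.
\item[(ii)] Let $\theta>0$ be small, $h\le h(\theta)$ and $|z-E_0|\le\theta^2$. If $u\in H^2$ is supported in $\{r\ge R_0+2\}$, then $\|u\|_1\le C\theta^{-1}\|(H^\theta-z)u\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the variables $(x,y)$. Let $d$ be large and $R_0\ge10d$. Until the last paragraph, $u\in H^2$ is supported in $\{|x|\ge R_0\}$, and $f=(H-E_0)u$. Hardy's inequality gives $\|Vu\|\le C\|u\|_1$, and so
\begin{equation}\label{graph}
\|u\|_1+\|Tu\|\le C(\|f\|+\|u\|).
\end{equation}

\emph{The electrons stay near the nuclei.} Let $\chi$ be a Lipschitz function of $\rho/d$, equal to $0$ for $\rho\le d/2$ and to $1$ for $\rho\ge d$. Then $\la(H-E_0)\chi u,\chi u\ra=\re\la f,\chi^2u\ra+\ord(d^{-2})\|u\|^2$. Since $E_0<\Sigma$, it follows that
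\begin{equation}\label{loc}
\|\chi u\|_1\le C\|f\|+Cd^{-1}\|u\| .
\end{equation}

\emph{The electronic virial is small.} Take $\chi_0\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put
\[
X(y_i)=\sum_l\chi_0\Big(\frac{|y_i-\gamma_lx|}d\Big)(y_i-\gamma_lx),\qquad
B=\sum_i\Big(X(y_i)\cdot\nabla_{y_i}+\tfrac12\operatorname{div}X(y_i)\Big).
\]
The operator $B$ is skew-symmetric, and
\[
\la[Q,B]u,u\ra=\sum_i\Big(2\re\la X'(y_i)\nabla_{y_i}u,\nabla_{y_i}u\ra-\la(X(y_i)\cdot\nabla_{y_i}V)u,u\ra\Big)+\ord(d^{-2})\|u\|^2 .
\]
On $\{\rho<d\}$ we have $X'=1$. There also $V+\sum_iX(y_i)\cdot\nabla_{y_i}V=\ord(1/d)$, because the terms internal to one atom cancel by Euler's identity. The field $X$ is Lipschitz uniformly in $d$ and vanishes at the nuclei. Hence $\sum_iX(y_i)\cdot\nabla_{y_i}V$ is bounded everywhere by $C$ times the sum of the moduli of the Coulomb terms. It follows that $\la[Q,B]u,u\ra$ differs from $\la(-2\Delta_y+V)u,u\ra$ by at most $C\|u\|_1(\|\chi u\|_1+d^{-1}\|u\|)$. Moreover $\la[H-Q,B]u,u\ra=\ord_d(h)\|u\|_1^2$ and $\la[H,B]u,u\ra=2\re\la Bu,f\ra$. With \eqref{loc} we obtain
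\begin{equation}\label{virial}
|\la(-2\Delta_y+V)u,u\ra|\le(Cd^{-1}+C_dh)\|u\|_1^2+C_d\|u\|_1\|f\| .
\end{equation}

At fixed $x$, the same two arguments apply to a normalized eigenfunction $\phi$ of $Q(x)$ with eigenvalue at most $E_0$. They show that $\la(-2\Delta_y+V)\phi,\phi\ra\to0$ as $|x|\to\infty$. By the Feynman--Hellmann formula for $Q_0$, this means that $rV_j'(r)\to0$. Since $E_0$ is not a threshold, (i) follows.

\emph{The nuclear kinetic energy is not small.} For large $|x|$, the operator $F(x)=(Q(x)-E_0)^{-1}$ is uniformly bounded from $H^{-1}$ to $H^1$. By Hardy's inequality, $x\mapsto Q(x)$ is uniformly Lipschitz with values in the operators from $H^1$ to $H^{-1}$. So $F$ is uniformly Lipschitz too. Writing $\|u\|^2=\la f,Fu\ra-\la(H-Q)u,Fu\ra$ and using \eqref{graph}, we find
\[
\|u\|_1^2\le C\|h\nabla_xu\|^2+C\|f\|^2,
\]
with $C$ independent of $d$. We now fix $d$ large. Together with \eqref{virial}, this gives the Mourre estimate
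\begin{equation}\label{mourre}
\|u\|_1^2\le C\la(2T+V)u,u\ra+C\|f\|^2 .
\end{equation}
Put $f_\theta=(H^\theta-z)u$. By \eqref{graph}, $\|f\|\le2\|f_\theta\|+C\theta\|u\|$. Also
\[
-\im\la f_\theta,u\ra=\theta\la(2T+V)u,u\ra+\ord(\theta^2)\|u\|_1^2 .
\]
Thus \eqref{mourre} yields $\|u\|_1\le C\theta^{-1}\|f_\theta\|$ for small $\theta$.

Finally, on $\{|x|\le R_0+1,\ r\ge R_0+2\}$ we have $\rho\ge1/(Ch)$. For $u$ supported there, $\re\la(H^\theta-z)u,u\ra\ge\|u\|_1^2/C$, because $E_0<\Sigma$. We glue the two estimates with a cutoff in $|x|$. Its commutator with $H^\theta$ contributes $\ord(h)\|u\|_1$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{count}]
Let $E$ be a threshold. Take normalized eigenfunctions of $Q(x)$, with $|x|\to\infty$, whose eigenvalues tend to $E$. They are bounded in $H^1$. The argument for \eqref{loc}, which only uses that the energy is below $\Sigma$, shows that half of their mass lies in $\{\rho\le d\}$ for a fixed $d$. This set is a union of $2^N$ products of balls. After translation, a subsequence therefore converges weakly to a nonzero eigenfunction, with eigenvalue $E$, of one of the $2^N$ Hamiltonians of two separated atoms. So the thresholds form a countable set, which is clearly closed.

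In a compact energy interval without thresholds, the curves stay in a compact range of $r$. They are thus covered by finitely many analytic arcs. No curve is constant, since it would then extend to $r=0$, where $Q(x)\ge Z_1Z_2|x|^{-1}-C$ forbids it. Hence the interval contains finitely many non-regular energies. This also shows that there are finitely many channels.
\end{proof}

\subsection{The distorted operator}
Choose $R_0+2\le r_0<r_1<\dots<r_4$ so that all turning points lie to the left of $r_0$, and $[r_0,r_4]$ contains no crossing. For a well, let $I_j\Subset(0,r_0)$ be an open interval containing $A_j$. For an open channel, let $I_j$ begin to the left of $A_j$ and end at $r_4$. We take these intervals so small that on $\bar I_j\setminus A_j$ the curve $V_j$ is above $E_0$ and meets only its twins. Intervals belonging to the same curve are taken disjoint. Choose $\chi_j,\tilde\chi_j\in C_0^\infty(I_j;[0,1])$ with $\chi_j=1$ near $A_j\cap(0,r_3]$ and $\tilde\chi_j=1$ near the convex hull of $\supp\chi_j$.

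Let $\zeta(r)=re^{i\theta\vartheta(r)}$, where $\vartheta$ is smooth and nondecreasing, equal to $0$ for $r\le r_1$ and to $1$ for $r\ge r_2$. Put
\[
D=h\,\zeta'(r)^{-1}\partial_r,\qquad H_\theta=-D^2+Q_h(\zeta(r)),\quad\text{with domain }H^2 .
\]
Thus $H_\theta=H$ for $r\le r_1$, and $H_\theta=H^\theta$ for $r\ge r_2$. From now on, holomorphic functions such as $V_j$ and $\psi_j$ are evaluated at $\zeta(r)$. We use the bilinear forms
\[
(\phi,\phi')=\la\phi,\Theta\phi'\ra,\qquad[u,u']=\int_0^\infty(u,u')\,\zeta'\,dr,
\]
and write $u_j=(u,\psi_j)$, a scalar function on $I_j$. The operator $H_\theta$ is equal to its transpose with respect to $[\cdot,\cdot]$.

\begin{proposition}\label{ell}
Fix $\theta>0$ small enough. For small $h$, $|z-E_0|\le\theta^2$ and $u\in H^2$,
\begin{equation}\label{elliptic}
\|u\|_1\le C\|(H_\theta-z)u\|+C\sum_j\|\chi_ju_j\| .
\end{equation}
\end{proposition}

\begin{proof}
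For real $r$ let $B(r)=\lambda\sum_j\chi_j^2\la\cdot,\psi_j(r)\ra\psi_j(r)$, with $\lambda$ large. For $r\le r_3$, the spectrum of $Q_0(r)+B(r)$ lies strictly above $E_0$. By Lemma~\ref{fibre},
\begin{equation}\label{coercive}
Q_h(r)+B(r)\ge E_0+1/C\quad\text{on any given compact subset of }(0,r_3].
\end{equation}
Near $r=0$ we use instead $H\ge Z_1Z_2/r-C$. A partition of unity in $r$ then gives $\la(H-E_0+B)u,u\ra\ge\|u\|_1^2/C$ for $u$ supported in $\{r\le r_3\}$, with $C$ independent of $\theta$. Replacing $H$, $E_0$ and $\psi_j(r)$ by $H_\theta$, $z$ and $\psi_j(\zeta)$ costs $\ord(\theta)\|u\|_1^2$. This proves \eqref{elliptic} for such $u$. For $u$ supported in $\{r\ge r_2\}$ we have Lemma~\ref{ext}. A cutoff in $r$ glues the two estimates, with error $\ord(h)\|u\|_1$.
\end{proof}

The maps $u\mapsto\chi_ju_j$ are compact on $H^2$. By \eqref{elliptic} and symmetry, $H_\theta-z$ is therefore Fredholm of index $0$ for $|z-E_0|<\theta^2$. The elliptic operators $H_\theta$ and $H^\theta$ agree outside a compact set, so they have the same essential spectrum. They also have the same eigenvalues near $E_0$, with multiplicities. This is the usual argument of \cite{BC,Hu}: both sets are the poles of the continuation of $\la(H-z)^{-1}f,g\ra$ from $\im z>0$, for $f,g$ entire in $r$ and rapidly decreasing in a sector. We work with $H_\theta$ from now on.

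\section{Approximate solutions along a channel}\label{S4}

In this section $|z-E_0|\le3Mh$. Let $\bar m\ge1$ bound the orders of all crossings in $(0,r_0)$, and put
\begin{equation}\label{kappa}
\kappa=\frac1{8(\bar m+2)},\qquad\delta=h^{2\kappa},\qquad
\chi_{jk}(r)=\sum_{c\in\mathcal V_{jk},\ c<r_0}\chi_0\Big(\frac{r-c}\delta\Big),
\end{equation}
with $\chi_0$ as in the proof of Lemma~\ref{ext}. Thus $\delta^{-\bar m-2}=h^{-1/4}$. For a function on $I_j$ let
\[
\|v\|_*=\|v\|+\|Dv\|+\sup\,(|v|+|Dv|).
\]
The supremum is over a fixed compact neighbourhood, in the interior of $A_j\cap(0,r_0)$, of the crossings that lie there.

\subsection{From scalar functions to molecular states}
Put
\[
f_j^0=-h\zeta^{-2}\mathcal C\psi_j,\qquad f_j^1=-2\psi_j',\qquad U_{kj}=(f_j^0,\psi_k)+(f_j^1,\psi_k)D .
\]
If $k$ crosses $j$, the coefficients of $U_{kj}$ are real on $(0,r_1)$ and are $\ord(\eps_j)$. Replacing $D$ by $i\xi_j$ at a crossing gives the number $U_c$ of \eqref{Uc}.

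\begin{proposition}\label{dress}
There are operators $P_j=-D^2+V_j+h^2q_j$ and $\Psi_jv=a_jv+b_jDv$ on $I_j$, independent of $z$, with the following properties.
\begin{enumerate}
\item[(i)] The function $q_j$ is real and bounded in $C^\infty$, and $q_j=0$ if $\eps_j=1$.
\item[(ii)] $a_j-\psi_j$, $b_j$ and their first two derivatives in $r$ are $\ord(h^{3/4})$ in $\cS^2$.
\item[(iii)] If $v\in C_0^\infty(I_j)$ and $g=(P_j-z)v$, then
\begin{equation}\label{dressed}
(H_\theta-z)\Psi_jv=g\psi_j+h\sum_k\chi_{jk}(U_{kj}v)\psi_k+D(b_jg)+\ord_{L^2}\big(\eps_jh^{7/4}\|v\|_*+h^{3/4}\|g\|\big).
\end{equation}
The sum over $k$, with its factor $h$, is $\ord(h^{1+\kappa})\|v\|_*$ in $L^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We drop the index on $a,b,f^0,f^1$. Put $q=V_j+h^2q_j-z$, so that $D^2v=qv-g$. Direct calculation gives
\begin{equation}\label{ident}
(H_\theta-z)(av+bDv)=\mathcal E_0v+\mathcal E_1Dv+(a+Db)g+D(bg),
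\end{equation}
where
\[
\mathcal E_0=(Q_h-z-q)a-D^2a-2qDb-(Dq)b,\qquad\mathcal E_1=(Q_h-z-q)b-2Da-D^2b .
\]
Let $\pi_j$ be the eigenprojection onto $\psi_j$ and its twins. Let $G_j=(Q_0-V_j)^{-1}(1-\pi_j)$ be the reduced resolvent. It is meromorphic near $\bar I_j$ as a map from $\cS^0$ to $\cS^2$, with poles only at the crossings. At a crossing $c$, its singular part is that of $\sum(V_k-V_j)^{-1}(\cdot,\psi_k)\psi_k$, summed over the $k$ with $c\in\mathcal V_{jk}$. Hence
\[
\tilde G_j=G_j-\sum_k\chi_{jk}\frac{(\cdot,\psi_k)\psi_k}{V_k-V_j}
\]
is smooth, and its derivatives of order at most two are $\ord(h^{-1/4})$. It satisfies
\[
(Q_0-V_j)\tilde G_j=1-\pi_j-\sum_k\chi_{jk}(\cdot,\psi_k)\psi_k .
\]

If $\eps_j=1$, take $q_j=0$, $a=\psi_j-h\tilde G_jf^0$ and $b=-h\tilde G_jf^1$. By \eqref{gauge}, $\pi_jf^1=0$. We also have $\pi_jf^0=\ord(h)$: if $\ell=0$ then $f^0=\ord(h)$, and if $\ell>0$ then $\pi_jf^0=0$ by Assumption~\ref{A2}. So \eqref{expand} gives
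\begin{equation}\label{residual}
\mathcal E_i=h\sum_k\chi_{jk}(f^i,\psi_k)\psi_k+\ord(\eps_jh^{7/4}),\qquad i=0,1 .
\end{equation}

If $\eps_j=h$, then $G_j$ has no pole on the subspace $\{|L_3|=\Lambda_j\}$, and it agrees there with $\tilde G_j$. This subspace contains $\psi_j'$. Put
\[
\beta=2G_j\psi_j',\qquad F=Q^{(2)}\psi_j-\psi_j''-2(V_j-E_0)\beta'-V_j'\beta .
\]
Both are $\Theta$-invariant, bounded with their derivatives, and lie in the same subspace. Take
\[
q_j=(F,\psi_j),\qquad a=\psi_j-h\tilde G_jf^0-h^2G_jF,\qquad b=h\beta .
\]
Now $f^0=\ord(h)$, $\pi_jf^0=0$, $Q_h-Q_0=\ord(h^2)$, and $a-\psi_j=\ord(h^{7/4})$ with two derivatives. In $\mathcal E_0$, the terms of order $h^2$ that do not involve $f^0$ add up to $h^2\big(F-q_j\psi_j-(1-\pi_j)F\big)=0$. In $\mathcal E_1$ the terms of order $h$ cancel, and $\chi_{jk}(f^1,\psi_k)=0$ for every $k$. What remains is $\ord(h^{11/4})$, so \eqref{residual} holds again.

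Now \eqref{dressed} follows from \eqref{ident} and \eqref{residual}. The last assertion holds because $\|\chi_{jk}\|_{L^2}=\ord(h^\kappa)$.
\end{proof}

By (ii) and the equation for $v$, we also have
\begin{equation}\label{close}
\|\Psi_jv-v\psi_j\|_1\le Ch^{3/4}(\|v\|_*+\|g\|).
\end{equation}

\subsection{The scalar resolvents}
Give $P_j$ Dirichlet conditions on $I_j$, and let $R_j(z)=(P_j-z)^{-1}$. We recall the Liouville--Green and Airy approximations; see \cite[Chs.~6, 11]{Ol} and \cite{Ya}. Here $\xi_j$ and $\phi_j$ are taken at the energy $z$. Let $e_j^-$ and $e_j^+$ solve $(P_j-z)e=0$ and vanish at the left and at the right end of $I_j$, respectively. The kernel of $R_j(z)$ is
\begin{equation}\label{green}
(h\mathcal W_j)^{-1}e_j^-(\min(r,r'))\,e_j^+(\max(r,r'))\,\zeta'(r'),\qquad\mathcal W_j=e_j^+De_j^--e_j^-De_j^+ .
\end{equation}
The following formulas hold for $r\le r_1$ in compact subsets of the interior of $A_j$, and $D$ may be applied to them. We normalize $e_j^-$ so that
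\[
e_j^-=2\xi_j^{-1/2}\cos(\phi_j/h-\pi/4)+\ord(h).
\]

For a well, $e_j^+$ has the same form with the phase measured from the right turning point, and $\mathcal W_j=4\cos(\cA_j/2h)+\ord(h)$. The operator $P_j$ is self-adjoint. Its eigenvalues near $E_0$ are simple and equal to the levels up to $\ord(h^2)$. Its normalized eigenfunctions are $(2\cA_j')^{-1/2}(1+\ord(h^{1/3}))e_j^-$, and they are exponentially small away from $A_j$.

For an open channel at the energy $E_0$, we have $\frac d{dr}\phi_j(\zeta)=\zeta\xi_j(\zeta)\,(r^{-1}+i\theta\vartheta')$. Lemma~\ref{ext}(i) says that $r\xi_j(r)$ has positive derivative. For small $\theta$, the function $\im\phi_j(\zeta(r))$ is therefore nondecreasing on $[r_1,r_4]$ and strictly increasing on $[r_2,r_4]$. Hence the approximation is valid along the contour, and
\[
e_j^+=\xi_j^{-1/2}e^{i(\phi_j/h-\pi/4)}+\ord(h),\qquad\mathcal W_j=-2i+\ord(h).
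\]
In particular $R_j(z)$ has no pole.

In both cases, $|e_j^-(r)e_j^+(r')|\le C|V_j(r)-E_0|^{-1/4}|V_j(r')-E_0|^{-1/4}$ for $r\le r'$. This product is exponentially small if $[r,r']$ contains a fixed subinterval of $I_j\setminus A_j$ or of $[r_2,r_4]$.

Let $d(z)$ be the smaller of $h$ and the distance from $z$ to the eigenvalues of the $P_j$ of all wells.

\begin{lemma}\label{scalar}
If $d(z)\ge h^2$, then $\|R_j(z)\|\le C/d(z)$. If moreover $\supp g\subset\supp\chi_j$, then $v=\tilde\chi_jR_j(z)g$ satisfies
\[
\|v\|_*\le C\|g\|/d(z),\qquad\|(P_j-z)v-g\|_{H^1}=\ord(h^\infty)\|g\| .
\]
\end{lemma}

\begin{proof}
The first bound is the spectral theorem for a well, and the Hilbert--Schmidt bound of \eqref{green} for an open channel. The equation then bounds $\|Dv\|$. In the allowed region, $\mathcal E=|Dv|^2+(E_0-V_j)|v|^2$ satisfies $|\mathcal E'|\le C\mathcal E+Ch^{-1}|g|\mathcal E^{1/2}$, which bounds the supremum. The last estimate holds because $R_j(z)g$ is exponentially small near $\supp\tilde\chi_j'$.
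\end{proof}

\subsection{The wave emitted at a crossing}

\begin{lemma}\label{osc}
Let $j$ be a well and $v$ a normalized eigenfunction of $P_j$, with eigenvalue $\mu=E_0+\ord(h)$. Put $g_k=h\chi_{jk}U_{kj}v$ and $\tau_j=\eps_jh^{1/(m_j+1)}$.
\begin{enumerate}
\item[(i)] If $d(z)\ge h/C$, then $\|\tilde\chi_kR_k(z)g_k\|_*=\ord(\tau_j)$.
\item[(ii)] If $k$ is open, then $R_k(\mu)g_k=\alpha_ke_k^+$ on $[r_0,r_1]$, where, at the energy $\mu$,
\[
\alpha_k=i\Big(\frac2{\cA_j'}\Big)^{1/2}\sum_{c\in\mathcal V_{jk}}h^{\frac1{m_c+1}}\re\big(\omega_ce^{iS_c/h}\big)+\ord(h^\kappa\tau_j).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{green}, $\mathcal W_kR_k(z)g_k$ is equal to
\[
e_k^+(r)\int_{r'<r}e_k^-\chi_{jk}U_{kj}v\,dr'+e_k^-(r)\int_{r'>r}e_k^+\chi_{jk}U_{kj}v\,dr' .
\]
Up to $\ord(\eps_jh)$, these integrals are sums of oscillatory integrals with the phases $\pm\phi_j\pm\phi_k$ at the energy $E_0$. Their amplitudes have size and total variation $\ord(\eps_j)$. Only $\pm(\phi_j-\phi_k)$ is stationary. Since $\xi_j-\xi_k=(V_k-V_j)/(\xi_j+\xi_k)$, the first nonzero derivative of $\phi_j-\phi_k$ at a crossing $c$ has order $m_c+1$ and equals $v_c/(2\xi_j(c))$. By van der Corput's lemma \cite[Ch.~VIII]{St}, the integrals are $\ord(\tau_j)$. The first term vanishes to the left of $\supp\chi_{jk}$, and the second to the right of it. So $e_k^\pm$ and $De_k^\pm$ occur only where they are bounded in $L^2$. Since $|\mathcal W_k|\ge1/C$, this proves (i).

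For (ii), let $U(r)$ be obtained from $U_{kj}$ by replacing $D$ with $i\xi_j$. The two stationary terms are complex conjugate, so
\[
\alpha_k=\frac{i+\ord(h^{1/3})}{(2\cA_j')^{1/2}}\re\int\chi_{jk}\,(\xi_j\xi_k)^{-1/2}\,U\,e^{i(\phi_j-\phi_k)/h}\,dr+\ord(\eps_jh).
\]
Since $\delta^{m_c+1}\ge h^{1/4}$, integration by parts allows us to replace $\chi_{jk}$ by a fixed cutoff. Degenerate stationary phase \cite[Ch.~VIII]{St}, used as in \cite{AFH}, shows that $c$ contributes $2\omega_ce^{iS_c/h}h^{1/(m_c+1)}+\ord(\eps_jh^{2/(m_c+1)})$ to the integral.
\end{proof}

\section{Resonance asymptotics}\label{S5}

Let $\mu_i$ run through the eigenvalues near $E_0$ of the operators $P_j$ of all wells. For each $i$, let $j=j(i)$ be the well, and let $v_i$ be the real normalized eigenfunction multiplied by $\tilde\chi_j$. The product states $u_i^0=v_i\psi_j$ are orthonormal up to $\ord(h^\infty)$. By \eqref{expand} they satisfy $(H_\theta-E_0)u_i^0=\ord(h)$.

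\subsection{Bijection between resonances and levels (Proof of Theorem~\ref{T1})}

\begin{proposition}\label{res}
There is $C_1$ such that, if $|z-E_0|\le3Mh$ and $d(z)\ge C_1h^{1+\kappa}$, then $H_\theta-z$ is invertible and
\begin{equation}\label{resolvent}
\|(H_\theta-z)^{-1}f\|_1\le C\|f\|/d(z).
\end{equation}
Let $\Omega$ be a domain in this disc such that $d\ge d_0\ge C_1h^{1+\kappa}$ on $\partial\Omega$, and $\partial\Omega$ has length $\ord(d_0)$. Let $\Pi$ be the Riesz projection of $H_\theta$ for $\Omega$, and $\Pi_0=\sum_{\mu_i\in\Omega}\la\cdot,u_i^0\ra u_i^0$. Then
\begin{equation}\label{proj}
\|\Pi-\Pi_0\|\le Ch^{1+\kappa}/d_0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $u\in H^2$ and $f=(H_\theta-z)u$. For smooth $g$ supported in $\supp\chi_j$, put $v=\tilde\chi_jR_j(z)g$. We evaluate both sides of
\[
[f,\Psi_jv]=[u,(H_\theta-z)\Psi_jv].
\]
By \eqref{close}, Lemma~\ref{scalar} and the symmetry of $R_j(z)$, the left side is
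\[
\int(R_j(z)\tilde\chi_jf_j)\,g\,\zeta'dr+\ord(h^{3/4}/d(z))\|f\|\|g\| .
\]
On the right side we use \eqref{dressed}, and integrate the term $D(b_jg)$ by parts. Since $d(z)\le h$, we get $\int u_jg\,\zeta'dr+\ord(h^{1+\kappa}/d(z))\|u\|_1\|g\|$. As $g$ is arbitrary,
\begin{equation}\label{star}
\|\chi_ju_j-\chi_jR_j(z)\tilde\chi_jf_j\|\le\frac C{d(z)}\big(h^{1+\kappa}\|u\|_1+h^{3/4}\|f\|\big).
\end{equation}
We insert this in \eqref{elliptic}. For large $C_1$ the term with $\|u\|_1$ is absorbed, and $\|u\|_1\le C\|f\|/d(z)$. Since $H_\theta-z$ has index $0$, this proves \eqref{resolvent}.

Now apply \eqref{star} to $u=(H_\theta-z)^{-1}f$ and integrate over $\partial\Omega$. This gives
\[
\|\chi_j((\Pi-\Pi_0)f)_j\|\le Ch^{1+\kappa}d_0^{-1}\|f\| .
\]
Both $(H_\theta-E_0)\Pi$ and $(H_\theta-E_0)\Pi_0$ are $\ord(h)$. So \eqref{elliptic}, applied to $(\Pi-\Pi_0)f$, yields \eqref{proj}.
\end{proof}

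The number of $\mu_i$ in $\cR$ is bounded. Take $d_0=C_2h^{1+\kappa}$, and consider the discs of radius $d_0$ about the $\mu_i\in\cR$. By \eqref{resolvent}, $\cR$ contains no resonance outside their union. Let $\Omega$ be a connected component of this union. For large $C_2$, \eqref{proj} shows that $\Pi$ is at distance less than $1$ from the orthogonal projection onto the span of the $u_i^0$ with $\mu_i\in\Omega$. The two projections thus have the same rank. Since the $\mu_i$ are within $\ord(h^2)$ of the levels, Theorem~\ref{T1} follows.\qed

\subsection{Precise width of resonances (Proof of Theorem~\ref{T2})}
From now on $\Pi$ and $\Pi_0$ correspond to $\Omega=\cR$. On $\partial\cR$ we have $d(z)\ge h/C$. Let $\mu_i\in\cR$ and $j=j(i)$. For $z\in\partial\cR$ put
\[
g_{ik}=h\chi_{jk}U_{kj}v_i,\qquad v_{ik}(z)=\tilde\chi_kR_k(z)g_{ik}.
\]
Then $\|g_{ik}\|+\|Dg_{ik}\|=\ord(\eps_jh)$, and $\|v_{ik}\|_*=\ord(\tau)$ by Lemma~\ref{osc}. Note also that $\eps_jh^{7/4}\le h^{1+\kappa}\tau$. Proposition~\ref{dress}, applied to $v_i$ at the energy $\mu_i$ and to $v_{ik}$ at the energy $z$, gives
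\begin{align*}
(H_\theta-\mu_i)\Psi_jv_i&=\sum_kg_{ik}\psi_k+\ord(h^{1+\kappa}\tau),\\
(H_\theta-z)\Psi_kv_{ik}&=g_{ik}\psi_k+\ord(h^{1+\kappa}\tau).
\end{align*}
We subtract, apply the resolvent, and use \eqref{resolvent} and \eqref{close}. In the norm $\|\cdot\|_1$ we obtain
\[
(z-H_\theta)^{-1}\Psi_jv_i=\frac1{z-\mu_i}\Big(\Psi_jv_i-\sum_kv_{ik}(z)\psi_k+\ord(h^\kappa\tau)\Big).
\]
Put $w_i=\Pi\Psi_jv_i$ and integrate over $\partial\cR$. First, $w_i=u_i^0+\ord(h^\kappa)$. By Theorem~\ref{T1}, the $w_i$ therefore form a basis of the range of $\Pi$. Second, only open channels are present on $[r_0,r_1]$, and for them $v_{ik}$ is holomorphic in $\cR$. Hence
\begin{equation}\label{tail}
w_i=-\sum_{k\ \rm open}\alpha_{ik}e_k^+\psi_k+\ord(h^\kappa\tau)\quad\text{in }L^2(r_0,r_1),
\end{equation}
and $D$ may be applied to this formula. Here $\alpha_{ik}=\ord(\tau)$ is given by Lemma~\ref{osc}(ii).

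Let $\varphi(r)$ be smooth and real, equal to $1$ for $r\le r_0$ and to $0$ for $r\ge r_1$. Define the matrices
\[
\mathsf G_{i'i}=\la\varphi w_i,w_{i'}\ra,\qquad\mathsf F_{i'i}=\la\varphi H_\theta w_i,w_{i'}\ra .
\]
Then $\mathsf G=1+\ord(h^\kappa)$ is Hermitian, and $\mathsf G^{-1}\mathsf F$ is the matrix of $H_\theta$ on the range of $\Pi$. Since $H_\theta=H$ on $\supp\varphi$, integration by parts in \eqref{radial} gives
\[
(\mathsf F-\mathsf F^*)_{i'i}=h\int\varphi'\big(\la Dw_i,w_{i'}\ra-\la w_i,Dw_{i'}\ra\big)dr .
\]
By \eqref{tail}, the matrix $\im\mathsf F=(\mathsf F-\mathsf F^*)/2i$ is $\ord(h\tau^2)$. Its diagonal entries are
\[
-h\sum_k|\alpha_{ik}|^2+\ord(h^{1+\kappa}\tau^2)=-\mathcal D_{j(i)}(\mu_i;h)+\ord(h^{1+\kappa}\tau^2).
\]
Therefore
\[
\sum_{z\in\Res(H)\cap\cR}\im z=\tr(\mathsf G^{-1}\im\mathsf F)=-\sum_{\mu_i\in\cR}\mathcal D_{j(i)}(\mu_i;h)+\ord(h^{1+\kappa}\tau^2).
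\]
Replacing $\mu_i$ by the corresponding level changes the phases $S_c/h$ by $\ord(h)$. This proves the formula. The bound on each width follows because all $\im z\le0$.\qed

\subsection{Exponentially small widths (Proof of Theorem~\ref{T3})}
Let $\Gamma'$ be the union of the components of $\Gamma$ in the statement. It is compact and at positive distance from $\Gamma\setminus\Gamma'$. Choose a real $a\in C_0^\infty((0,r_0)\times\R)$, equal to $1$ near $\Gamma'$ and to $0$ near $\Gamma\setminus\Gamma'$. Let $\Omega\Subset((0,r_0)\times\R)\setminus\Gamma$ be a neighbourhood of $\supp\nabla a$. Choose $g_0\in C_0^\infty(\Omega;[0,1])$ equal to $1$ on $\supp\nabla a$. Choose $\chi\in C_0^\infty(0,r_1)$ equal to $1$ near the projection of $\bar\Omega\cup\supp a$ to the $r$-axis.

Let $H_\theta u=zu$, with $z\in\cR$ and $\|u\|=1$. Then $\|u\|_1\le C$ by \eqref{elliptic}. Write $p=-ih\partial_r$ and $f=r^{-2}\chi u$, extended by zero to $\R$. By \eqref{radial},
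\begin{equation}\label{poly}
(p^2r^2+K+rW-zr^2)f=f_1:=[H,\chi]u .
\end{equation}
Let $\mathcal K$ be the form domain of $Q_h(1)$, with its form norm. By Lemma~\ref{fibre}(i), $K$ and $W$ are uniformly bounded from $\mathcal K$ to $\mathcal K^*$, and $f$ is bounded in $L^2(\R;\mathcal K)$. For $(s,\xi)\in\bar\Omega$ we claim that
\begin{equation}\label{symbol}
\|\phi\|_{\mathcal K}\le C\|(\xi^2+Q_h(s)-z)\phi\|_{\mathcal K^*}.
\end{equation}
Indeed, $|\xi^2+V_j(s)-z|\ge1/C$ whenever $s\in\supp\chi_j$. Pairing with $\psi_j(s)$ and using \eqref{expand}, we bound $|\la\phi,\psi_j(s)\ra|$ by the right side of \eqref{symbol} plus $Ch\|\phi\|$. Then \eqref{coercive} gives \eqref{symbol}.

We use the FBI transform \cite{Ma3}
\[
\cF v(s,\xi)=2^{-1/2}(\pi h)^{-3/4}\int e^{i(s-r)\xi/h-(s-r)^2/2h}\,v(r)\,dr,
\]
which is an isometry on $L^2$ functions with values in any Hilbert space. With $X=-ih\partial_s-\xi$ and $Y=-ih\partial_\xi$, one has
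\begin{equation}\label{fbi}
\cF p=(\xi+X)\cF,\qquad\cF r=(s-Y)\cF,\qquad(X-iY)\cF=0 .
\end{equation}
Let $\epsilon>0$ be small and $\cF_\epsilon=e^{\epsilon g_0/h}\cF$. We apply the identity $\|XU\|^2+\|YU\|^2=\|(X-iY)U\|^2+h\|U\|^2$ to $U=\cF_\epsilon v$. Together with \eqref{fbi}, it gives
\begin{equation}\label{weight}
\|\cF_\epsilon pv-\xi\cF_\epsilon v\|+\|\cF_\epsilon rv-s\cF_\epsilon v\|\le C(\epsilon+h^{1/2})\big(\|\cF_\epsilon v\|_{L^2(\Omega)}+\|v\|\big).
\end{equation}
Let $\mathsf N=\|\cF_\epsilon f\|_{L^2(\Omega;\mathcal K)}$. Apply \eqref{weight} successively to $f$ and $rf$ with values in $\mathcal K$, and to $r^2f$ and $pr^2f$ with values in $\cH^J$. Then \eqref{poly} becomes
\[
s^2(\xi^2+Q_h(s)-z)\cF_\epsilon f=\cF_\epsilon f_1+\ord\big((\epsilon+h^{1/2})(\mathsf N+1)\big)\quad\text{in }L^2(\Omega;\mathcal K^*).
\]
The support of $f_1$ is away from the projection of $\bar\Omega\cup\supp a$. So $\cF f_1$ is exponentially small on that set. For small $\epsilon$ and $h$, \eqref{symbol} now gives $\mathsf N\le C$. Using \eqref{weight} again, we see that $\cF f$ and $\cF rf$ are $\ord(e^{-\epsilon/h})$ in $L^2(\supp\nabla a;\mathcal K)$. The same holds for $\cF r^2f$ and $\cF pr^2f$ in $L^2(\supp\nabla a;\cH^J)$.

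Let $B=\cF^*a\cF$. It is self-adjoint and commutes with $K$ and $W$. By \eqref{fbi},
\[
[B,r]=-ih\cF^*(\partial_\xi a)\cF,\qquad[B,p]=ih\cF^*(\partial_sa)\cF .
\]
Pair \eqref{poly} with $B\chi u=Br^2f$ and take imaginary parts:
\[
2i\im z\,\la\chi u,B\chi u\ra=\la\chi u,[p^2,B]\chi u\ra+\la Kf,[B,r^2]f\ra+\la Wrf,[B,r]rf\ra-2i\im\la f_1,B\chi u\ra .
\]
Every term on the right is exponentially small. By \eqref{proj}, $u=\Pi u=\Pi_0u+\ord(h^\kappa)$. Each $u_i^0$ with $\mu_i\in\cR$ is microlocalized on $\Gamma_{j(i)}$, where $a=\chi=1$. Hence $\la\chi u,B\chi u\ra\to1$, and the theorem follows.\qed

\section{A three-body system with non-real resonances (Proof of Theorem~\ref{T4})}\label{S6}

Here all $\Lambda_j=0$. We consider $r\ge r_\nu=1/\nu$, and $o(1)$ refers to $\nu\to0$. We first find a well that crosses an open channel. We then show that the coupling at the crossing is not zero, and finally select a level.

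\subsection{The curves}
We use two classical descriptions of the eigenvalues of $Q_0(r)$ near $-\frac14$.

The first is the multipole expansion \cite{Ah,MoSi}. It gives three approximate eigenfunctions $\varphi_0,\varphi_\pm$ with error $\ord(r^{-\infty})$, which span the spectral subspace up to the same error. The function $\varphi_0$ is close to the ground state on the first nucleus. The functions $\varphi_\pm$ are close to the two Stark states of the second shell on the second nucleus; in $\varphi_+$ the electron points away from the first nucleus. The approximate eigenvalues are
\[
\mathcal E_0=-\tfrac14-c_0r^{-4}+\ord(r^{-5}),\qquad
\mathcal E_\pm=-\tfrac1{16}Z_2^2+(Z_2-1)r^{-1}\pm c_1r^{-2}+\ord(r^{-3}),
\]
with $c_0,c_1>0$. These expansions are uniform in $\nu$ and may be differentiated in $r$.

The second is separation of variables \cite{Po}. Let $s\ge1$ and $t\in[-1,1]$ be such that the distances from $\eta$ to $\gamma_1e$ and $\gamma_2e$ are $(s+t)/2$ and $(s-t)/2$. The volume element is proportional to $(s^2-t^2)\,ds\,dt$. The eigenspace of an eigenvalue $E$ is spanned by products $X(s)Y(t)$ with
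\begin{equation}\label{sep}
\begin{aligned}
-((s^2-1)X')'+\big(p^2(s^2-1)-as\big)X&=-\lambda X,\\
-((1-t^2)Y')'+\big(p^2(1-t^2)-bt\big)Y&=\lambda Y .
\end{aligned}
\end{equation}
Here $p^2=-r^2(E-Z_2/r)/4$, $a=r(Z_2+1)/2$ and $b=r(Z_2-1)/2$. We label a product by the numbers $(n,n')$ of zeros of $X$ and $Y$. The eigenvalues of both operators in \eqref{sep} increase strictly with $p$. Hence each label defines one analytic curve, and these curves increase strictly with $n'$ at fixed $n$.

For our three eigenvalues, $p\to\infty$, $a/p\to6$ and $b/p\to2$. We apply the harmonic approximation \cite{Si} to \eqref{sep} at $s=1$ and $t=\pm1$, in the variables $2p(s-1)$ and $2p(1\mp t)$. The first equation gives $\lambda/p\to4-4n$. The second gives $\lambda/p\to0,4,4,8,\dots$ for $n'=0,1,2,3,\dots$. The three labels are therefore $(1,0)$, $(0,1)$ and $(0,2)$. The limiting Laguerre functions show that the eigenfunction $(1,0)$ is $\pm\varphi_++o(1)$. Let $k$ denote the curve $(1,0)$, and $j$ the curve $(0,2)$. It follows that
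\[
V_k=\mathcal E_++\ord(r^{-\infty}),\qquad V_j=\max(\mathcal E_0,\mathcal E_-)+\ord(r^{-\infty}).
\]
The curve $j$ never meets $(0,1)$. We have $-\frac14<V_j<V_k$ at $r_\nu$, and $V_j>V_k$ for large $r$. So $V_j$ and $V_k$ meet at some $c>r_\nu$.

At any such point the eigenspace is spanned by $\varphi_0$ and $\varphi_+$ up to $\ord(r^{-\infty})$, because $\mathcal E_+-\mathcal E_-\sim2c_1r^{-2}$. The two slopes are the eigenvalues of $Q_0'$ compressed to this space. They are thus $\mathcal E_0'$ and $\mathcal E_+'$ up to $\ord(r^{-\infty})$. As $\psi_k$ is close to $\pm\varphi_+$, we get $V_k'(c)<0<V_j'(c)$. So the crossing is transversal and unique in $(r_\nu,\infty)$. Its height is below $-\frac14$.

\subsection{The coupling does not vanish}
At $r=c$ the two states have the same $p$ and different $\lambda$. Hence $\int X_jX_k\,ds=\int Y_jY_k\,dt=0$. Put $x_l=\int s^lX_jX_k\,ds$ and $y_l=\int t^lY_jY_k\,dt$. Differentiating \eqref{sep} along the curve $j$, with a dot for $d/dr$, we get
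\[
(\lambda_k-\lambda_j)\int\dot X_jX_k=2p\dot p\,x_2-\dot ax_1,\qquad
(\lambda_k-\lambda_j)\int\dot Y_jY_k=2p\dot p\,y_2+\dot by_1 .
\]
The coupling $\la\psi_j',\psi_k\ra$ is a nonzero multiple of $x_2\int\dot Y_jY_k-y_2\int\dot X_jX_k$, and hence of $\dot ax_1y_2+\dot bx_2y_1$. Suppose that it vanishes. By the harmonic approximation, $x_1\ne0$ and $x_2/x_1\to2$. Also $\dot a/\dot b\to3$. Therefore
\begin{equation}\label{y2}
y_2=-(\tfrac23+o(1))y_1 .
\end{equation}

We need a second relation. Put $\varpi=1-t^2$, $\bar\lambda=(\lambda_j+\lambda_k)/2$, and
\[
q=p^2\varpi^2-(bt+\bar\lambda)\varpi,\qquad\mathcal W=\varpi(Y_jY_k'-Y_j'Y_k).
\]
By \eqref{sep},
\[
\mathcal W'=(\lambda_j-\lambda_k)Y_jY_k,\qquad
(\varpi^2Y_j'Y_k'-qY_jY_k)'=-q'Y_jY_k+\tfrac12(\lambda_k-\lambda_j)\mathcal W .
\]
Integration over $[-1,1]$ gives
\[
4p^2(y_3-y_1)+3by_2+2\bar\lambda y_1=\tfrac12(\lambda_j-\lambda_k)^2y_1 .
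\]
Since $\lambda_j-\lambda_k=(4+o(1))p$, this and \eqref{y2} yield $y_3=(3+o(1))y_1$.

Let $t_1,t_2$ be the zeros of $Y_j$. The function $Y_k$ has no zero, so $F=(t-t_1)(t-t_2)Y_jY_k$ has constant sign. Hence $|\int tF\,dt|<|\int F\,dt|$. Inserting the expressions for $y_2$ and $y_3$, we find that $y_1\ne0$ and
\[
\big|3+\tfrac23(t_1+t_2)+t_1t_2\big|\le\big|\tfrac23+t_1+t_2\big|+o(1).
\]
But the two functions $3+\frac23(t_1+t_2)+t_1t_2\pm(\frac23+t_1+t_2)$ are affine in each variable, and they are at least $\frac43$ at the corners of $[-1,1]^2$. This is a contradiction for small $\nu$. Hence $\omega_c\ne0$.

\subsection{Choice of a level}
Fix $\nu$, and take a regular energy $E_0=-\frac14-\epsilon$ with $\epsilon>0$ small. The component of $\{V_j\le E_0\}$ containing $c$ is a well. Its only crossing is $c$, and the channel $k$ through $c$ is open. Since $V_j<V_k$ to the left of $c$, we have $S_c(E_0)>0$. The tail $-c_0r^{-4}$ gives $\cA_j'(E_0)\ge\epsilon^{-3/4}/C$.

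For large $r$ the curve $V_j$ is isolated and increasing, and no other curve approaches $-\frac14$. So the other wells lie in a compact set independent of $\epsilon$, and their number is bounded. By analyticity of the curves, the derivatives of their actions are $\ord(\epsilon^{-1/2})$, and so is $S_c'(E_0)$. The levels of $j$ are therefore much denser than those of all other wells. Consequently, for small $\epsilon$ and all small $h$, there is a level $(j,E)$ with $|E-E_0|\le Ch/\cA_j'(E_0)$ whose distance to every other level is at least $h/\cA_j'(E_0)$. For this level,
\[
\big(S_c(E)-S_c(E_0)\big)/h=\ord(\epsilon^{1/4}).
\]
Fix $\epsilon$ small, and let $h\to0^+$ along the sequence on which $S_c(E_0)/h+\arg\omega_c\in\pi\mathbb Z$. Then $h^2/C\le\mathcal D_j(E;h)\le Ch^2$. Theorem~\ref{T2} gives $\im z_h(j,E)=-\mathcal D_j(E;h)+\ord(h^{2+\kappa})$, which proves Theorem~\ref{T4}.\qed

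\end{document}
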